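\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ord}{ord}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{Question}{Question}

\begin{document}
\title{Integral Points on Elliptic Curves and Vojta's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bombieri--Pila bound allows a plane curve of degree $d$ about $N^{1/d}$ integer points in a box of side $N$. For elliptic curves $y^2=f(x)$, Mendes da Costa lowered the exponent $1/3$ by a small absolute constant. We show that any positive exponent is admissible. More precisely, an integral Weierstrass equation which fails to be minimal at $s$ primes has $O_\e(e^{\e s})$ integer solutions, and a non-rational plane curve of degree $d$ has $O_{d,\e}(N^{\e/\log\log N})$ integer points in any box of side $N$. The constants depend neither on the curve nor on its rank. The proofs rest on Vojta's height inequality, a proof of which was announced in December 2026. We apply it to logarithmic forms on fibre powers of the Weierstrass family. As an application we find the optimal exponent in the uniform bound for rational points on del Pezzo surfaces of degree 1.
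\end{abstract}

\maketitle

\section{Background and Motivation}

Let $C$ be an absolutely irreducible affine plane curve of degree $d$ over $\Q$. We call $C$ \emph{non-rational} if its geometric genus is positive. In that case $C(\Z)$ is finite by Siegel's Theorem, but its size cannot be bounded in terms of $d$ alone. One therefore looks for uniform bounds on
\[ C(\Z,N)=\#\{(x,y)\in C(\Z): |x|,|y|\le N\}. \]
Bombieri and Pila \cite{BP} proved that $C(\Z,N)\ll_{d,\e}N^{1/d+\e}$, and the curve $y=x^d$ attains the exponent $1/d$.

Mendes da Costa \cite{MdC} asked whether this exponent can be lowered uniformly for non-rational curves. He showed that
\begin{equation}\label{eq:mdc} E(\Z,N)\ll N^{1/3-\delta} \end{equation}
for some absolute $\delta>0$, when $E$ is an elliptic curve $y^2=f(x)$ with $f\in\Z[x]$ a monic cubic. Under further hypotheses on $c_4(E)$ and $j(E)$ he also treated boxes not centred at the origin. Much more is expected to be true. Schmidt \cite{Sch} conjectured that an integral Weierstrass equation of discriminant $\Delta$ has $O_\e(|\Delta|^\e)$ integer solutions, and the corresponding problem for boxes is the following.

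\begin{Question}\label{q}
Is $C(\Z,N)\ll_{d,\e}N^\e$ for all non-rational curves $C$ of degree $d$ and all $\e>0$?
\end{Question}

Towards Schmidt's conjecture, Helfgott and Venkatesh \cite{HV} obtained the exponent $0.2007\ldots$, which Bhargava, Shankar, Taniguchi, Thorne, Tsimerman and Zhao \cite{B6} reduced to $0.1117\ldots$. Amoyal \cite{Am} has recently proved the conjecture for curves with a non-trivial rational torsion point. For rational points of height at most $N$ there is Heath-Brown's bound $N^{2/d+\e}$ \cite{HB}, which Ellenberg and Venkatesh \cite{EV} improved by a small power for non-rational curves. For smooth cubics, the bound $N^\e$ follows from the hypothesis that the rank is $o(\log(\text{conductor}))$; see \cite{HB98}.

We avoid the rank altogether and use Vojta's height inequality instead. This is the Main Conjecture of \cite{Vo87}, and it is stated as Theorem~\ref{th:vojta} below. A proof was announced in the preprint \cite[Theorem~A]{OAI}. We use the inequality as a black box and have not checked that proof. \emph{All the upper bounds obtained in this paper depend on it}, so a reader who still regards it as a conjecture should read them as conditional.

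For a finite set of primes $S$, let $\Z_S$ be the ring of rationals whose denominators are composed of primes in $S$.

\begin{main}
Let $\e>0$ and let $E$ be an elliptic curve given by
\[ y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in\Z. \]
\begin{enumerate}
\item[(a)] If $S$ is a finite set of primes containing those at which the equation is not minimal, then $\#E(\Z_S)\ll_\e e^{\e|S|}$.
\item[(b)] Any box in the plane with sides of length $N\ge3$ contains $O_\e(N^{\e/\log\log N})$ points of $E(\Z)$.
\end{enumerate}
The implied constants depend only on $\e$.
\end{main}

Part (b) replaces \eqref{eq:mdc} by a bound smaller than every power of $N$, with no restriction on the shape of the equation or the position of the box. Part (a) contains Schmidt's conjecture over $\Q$, since $p^{12}\mid\Delta$ at each non-minimal prime. It also shows that the number of integer solutions of a minimal Weierstrass equation is bounded by an absolute constant.

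Our second result answers Question~\ref{q} and its analogue for rational points. Write $C(\Q,N)$ for the number of $(x,y)\in C(\Q)$ such that $(1:x:y)$ has multiplicative height at most $N$.

\begin{thm}\label{th:general}
Let $C$ be a non-rational plane curve of degree $d$ over $\Q$, let $\e>0$ and let $N\ge3$.
\begin{enumerate}
\item[(a)] Any box with sides of length $N$ contains $O_{d,\e}(N^{\e/\log\log N})$ points of $C(\Z)$.
\item[(b)] We have $C(\Q,N)\ll_{d,\e}N^\e$.
\end{enumerate}
\end{thm}

Part (a) fails even for the hyperbolas $xy=m$, because of the maximal order of the divisor function. We do not reach a bound of the form $(\log N)^{O(1)}$; this is discussed in Section~\ref{s:end}.

The idea of deducing uniformity from a Diophantine statement about fibre powers, followed by Noetherian induction on the base, is due to Caporaso, Harris and Mazur \cite{CHM}. The closest earlier work is that of Abramovich \cite{Ab} and Pacelli \cite{Pa}, who deduced from the Lang--Vojta conjecture a uniform bound for the number of \emph{stably} $S$-integral points when $S$ is fixed. Ih \cite{Ih} studied the heights of such points under Vojta's conjecture. In the Main Theorem there is no stability condition, and the dependence on $S$ is subexponential. The latter is what allows non-minimal equations, and hence boxes, to be treated. For a recent application of \cite{OAI} to a different lattice point problem, see \cite{Tor}.

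\section{Notations and Conventions}

Implied constants are absolute unless subscripts or the context say otherwise. We write $h$ for the absolute logarithmic Weil height on projective space. A number or a point of affine space is given the height of its image in the standard projective closure. For a tuple $t$ of rational numbers, $\den t$ is its least common denominator. The product of the distinct primes dividing $m$ is $\rad m$. We use the standard properties of heights and local heights attached to divisors, as in \cite[Part~B]{HS}.

An elliptic curve is in \emph{short form} if it is given by
\[ E: y^2=x^3+Ax+B,\qquad A,B\in\Z,\qquad \Delta=-16(4A^3+27B^2)\ne0. \]
It is \emph{reduced} if, in addition, no prime $p$ satisfies both $p^4\mid A$ and $p^6\mid B$. We put
\[ h(E)=\tfrac1{12}\log\max(|A|^3,|B|^2)\ge0. \]
For $P\in E(\overline\Q)$ let $h(P)=h(x(P))$, with $h(O)=0$. The addition formulae give
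\begin{equation}\label{eq:add} h(P\pm Q)\ll h(P)+h(Q)+h(E)+1. \end{equation}

If $P\in E(\Q)$ and $P\ne O$, then $x(P)=a/z^2$ with $a,z$ coprime integers and $z\geq1$. We denote this $z$ by $z(P)$, so that $\frac12h(P)=\log z(P)+\frac12\log^+|x(P)|$. We also need the height
\[ h^*(P)=\tfrac1{12}\,h\big(x(P)^6:A^3:B^2\big). \]
Clearing denominators shows that
\begin{equation}\label{eq:hstar}
h^*(P)=\log z(P)+\max\big(\tfrac12\log|x(P)|,\,h(E)\big)-\tfrac1{12}\log G(P),
\end{equation}
where $G(P)=\gcd(a^6,A^3,B^2)$. Since $G(P)\le e^{12h(E)}$, it follows that
\begin{equation}\label{eq:lower}
h^*(P)\ge\log z(P)\qquad\text{and}\qquad h^*(P)\ge\tfrac12h(P)-h(E).
\end{equation}

\section{Repulsion from Vojta's inequality}

The proof of \eqref{eq:mdc} uses the repulsion method of \cite{HV}. Two integral points which are congruent modulo a prime are well separated in the Mordell--Weil lattice, and one counts them by sphere packing. This loses a factor exponential in the rank. We shall use a repulsion principle for $k$ points at a time, in which the rank does not appear. It comes from the following statement.

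\begin{thm}[Vojta's inequality; {\cite[Conjecture~3.4.3]{Vo87}, \cite[Theorem~A]{OAI}}]\label{th:vojta}
Let $X$ be a smooth, projective, geometrically irreducible variety over a number field $L$. Let $D$ be a reduced simple normal crossings divisor on $X$, possibly zero, and let $M$ be an ample divisor. Let $\Sigma$ be a finite set of places of $L$ containing the archimedean ones, and let $\e>0$. Then there is a proper Zariski closed subset $Z\subset X$, containing $D$, such that
\[ m_\Sigma(D,\xi)+h_{K_X}(\xi)\le\e\,h_M(\xi)+O(1) \]
for all $\xi\in X(L)\setminus Z$. The constant may depend on all the data except $\xi$.
\end{thm}

Here $m_\Sigma(D,\cdot)$ is the sum of the local heights of $D$ over the places in $\Sigma$. If $N_\Sigma(D,\cdot)$ is the sum over the remaining places, the inequality reads
\begin{equation}\label{eq:vojta} h_{K_X+D}(\xi)\le N_\Sigma(D,\xi)+\e\,h_M(\xi)+O(1). \end{equation}
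Everything that we prove about elliptic curves is drawn from the next result.

\begin{Prop}\label{th:key}
Let $k\ge1$ and $\e>0$. There are constants $n$ and $c$, depending only on $k$ and $\e$, with the following property. If $E$ is in short form and $\cA\subset E(\Q)\setminus\{O\}$ has at least $n$ elements, then there are $P_1,\dots,P_k\in\cA$ with
\[ \sum_{i=1}^kh^*(P_i)\le\log\rad\big(z(P_1)\cdots z(P_k)\big)+23\,h(E)+\e\max_ih(P_i)+c. \]
\end{Prop}

The value $23$ is unimportant. What matters is that it does not grow with $k$.

\section{Proof of Proposition~\ref{th:key}}

We first put Theorem~\ref{th:vojta} into a form which involves only functions and differentials.

\begin{lem}\label{th:forms}
Let $V$ be an integral closed subvariety of an affine space over $\Q$. Let $\theta\ne0$ be a rational differential form of top degree on $V$, and let $m\ge1$. Let $f=(f_i)$ and $g=(g_j)$ be finite tuples of rational functions on $V$, with the $g_j$ not all zero. Suppose that, for every $j$ and every prime divisor $Y$ on a smooth projective model of $V$,
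\begin{enumerate}
\item[(i)] $\ord_Y(g_j\theta^{\otimes m})\ge-m$;
\item[(ii)] $\ord_Y(g_j\theta^{\otimes m})\ge0$ if no $f_i$ has a pole along $Y$.
\end{enumerate}
Then for each $\e>0$ there is a proper closed subset $Z\subset V$ such that, for all $\xi\in V(\Q)\setminus Z$,
\[ h\big(g_0(\xi):g_1(\xi):\cdots\big)\le m\log\den f(\xi)+\e\,h(\xi)+O(1). \]
\end{lem}

\begin{proof}
We may assume that $V(\Q)$ is Zariski dense, so that $V$ is geometrically irreducible. By resolution of singularities there is a smooth projective model $X$ of $V$ with the following properties. The map from $X$ to the projective closure of $V$, the map $(g_0:g_1:\cdots)$ and the map $(1:f_1:f_2:\cdots)$ are all morphisms. Moreover, if $D'$ is the pull-back of the hyperplane at infinity under the last of these, then $D=D'_{\rm red}$ has simple normal crossings. The components of $D$ are the poles of the $f_i$. The inequalities below hold outside proper closed subsets.

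By (i) and (ii), the forms $g_j\theta^{\otimes m}$ are global sections of $m(K_X+D)$. This divisor is therefore linearly equivalent to the sum of an effective divisor and the pull-back of a hyperplane under $(g_0:g_1:\cdots)$. Hence
\[ h\big(g_0(\xi):g_1(\xi):\cdots\big)\le m\,h_{K_X+D}(\xi)+O(1). \]
Take $\Sigma=\{\infty\}$. Since $D'-D$ is effective,
\[ N_\Sigma(D,\xi)\le N_\Sigma(D',\xi)+O(1)=\log\den f(\xi)+O(1). \]
Finally, $h(\xi)$ is a height attached to a big divisor on $X$, so $h_M(\xi)\ll h(\xi)+1$ for any fixed ample $M$. The lemma now follows from \eqref{eq:vojta}.
\end{proof}

We apply this to fibre powers of the Weierstrass family. Let $T$ be an integral closed subvariety of the $(A,B)$-plane on which $\Delta$ does not vanish identically. Choose a subset $I\subset\{A,B\}$ which is a transcendence basis of $\Q(T)$, and put
\[ \tau=\bigwedge_{t\in I}\frac{dt}t,\qquad \Phi=\Delta\prod_{t\in I}t. \]
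If $T$ is a point then $\tau=1$. Since $\tau$ has top degree on $T$, we have $\tau\wedge d\rho=0$ for every function $\rho$ which is algebraic over $\Q(T)$.

Let $V$ be the variety of points $\xi=(A,B,x_1,y_1,\dots,x_k,y_k,w)$ with
\[ (A,B)\in T,\qquad y_i^2=x_i^3+Ax_i+B\quad(1\le i\le k). \]
It is integral, and its coordinate ring is free of rank $2^k$ over $\Q[T][x_1,\dots,x_k,w]$. Fix an integer $\ell\ge1$ and set
\[ \theta=\tau\wedge\frac{dx_1}{y_1}\wedge\dots\wedge\frac{dx_k}{y_k}\wedge\frac{dw}w,\qquad
f=\Big(A,B,\frac1\Phi,w,\frac1w,w^\ell x_1,\dots,w^\ell x_k\Big). \]
Let $g$ be the tuple of all $3^k$ products $\gamma_1\cdots\gamma_k$ with $\gamma_i\in\{x_i^6,A^3,B^2\}$. The extra variable $w$ will produce the radical in Proposition~\ref{th:key}. This device is modelled on Vojta's deduction of the $abc$ conjecture from his inequality for rational points \cite{Vo00}.

\begin{lem}\label{th:poles}
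These data satisfy the hypotheses of Lemma~\ref{th:forms} with $m=12$.
\end{lem}

\begin{proof}
For (ii), suppose that no entry of $f$ has a pole along $Y$. Then $A,B,x_i,y_i$ are regular along $Y$, while $w$, $\Delta$ and the elements of $I$ are units. Because $\Delta$ is a unit, one of $y_i$ and $3x_i^2+A$ is a unit for each $i$. Since
\[ \tau\wedge\frac{dx_i}{y_i}=\tau\wedge\frac{2\,dy_i}{3x_i^2+A}, \]
the form $\theta$ is regular along $Y$. So are the entries of $g$, and (ii) follows.

For (i), adjoin to $\Q(V)$ the three roots of $x^3+Ax+B$. Let $Y'$ be a prime divisor above $Y$ on the normalisation in this extension, with ramification index $\nu$. Then $\ord_{Y'}\theta+1=\nu(\ord_Y\theta+1)$, and so
\[ \ord_{Y'}(g_j\theta^{\otimes12})+12=\nu\big(\ord_Y(g_j\theta^{\otimes12})+12\big). \]
It is therefore enough to prove (i) for $v=\ord_{Y'}$.

Fix $i$, and label the roots $\rho_1,\rho_2,\rho_3$ so that
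\[ v(x_i-\rho_1)\ge v(x_i-\rho_2)\ge v(x_i-\rho_3)=:\mu. \]
Put $u_i=x_i-\rho_1$ and $c_i=u_i/y_i$. Then
\[ \tau\wedge\frac{dx_i}{y_i}=c_i\,\tau\wedge\frac{du_i}{u_i},\qquad c_i^2=\frac{x_i-\rho_1}{(x_i-\rho_2)(x_i-\rho_3)}, \]
and hence $2v(c_i)\ge-\mu$. The roots sum to zero, so $3x_i=\sum_l(x_i-\rho_l)$ and $v(x_i)\ge\mu$. Thus $v(\rho_l)\ge\mu$ for all $l$, which gives $v(A)\ge2\mu$ and $v(B)\ge3\mu$. We conclude that $v(\gamma_ic_i^{12})\ge0$ for each of the three choices of $\gamma_i$.

Now
\[ \gamma_1\cdots\gamma_k\,\theta^{\otimes12}=\Big(\prod_{i=1}^k\gamma_ic_i^{12}\Big)\Big(\tau\wedge\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_k}{u_k}\wedge\frac{dw}w\Big)^{\otimes12}. \]
A wedge product of logarithmic derivatives has at most a simple pole along any prime divisor. This proves (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:key}]
We show that each $T$ as above has a non-empty open subset $T^\circ$ such that the proposition holds for the integer pairs $(A,B)\in T^\circ$, with constants depending also on $T$. This suffices. Indeed, we may start with $T=\A^2$, pass to the components of $T\setminus T^\circ$, and continue until the locus $\Delta\ne0$ is covered by finitely many such sets.

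Take $\ell\ge2k/\e$, and let $\e_1>0$ be small in terms of $k$ and $\e$. By the Segre embedding, $h(g_0(\xi):g_1(\xi):\cdots)=12\sum_ih^*(P_i)$, where $P_i=(x_i,y_i)$. Lemmas~\ref{th:forms} and~\ref{th:poles} therefore give a proper closed subset $Z\subset V$ such that
\begin{equation}\label{eq:generic}
\sum_{i=1}^kh^*(P_i)\le\log\den f(\xi)+\e_1h(\xi)+O(1)
\end{equation}
for $\xi\in V(\Q)\setminus Z$. Taking the norm of a non-zero function which vanishes on $Z$, we obtain a non-zero polynomial $R\in\Q[T][x_1,\dots,x_k,w]$ which vanishes on $Z$. Let $b$ be its degree. Let $T^\circ$ be the open set on which $\Phi$ and some fixed non-zero coefficient of $R$ do not vanish.

Suppose that $(A,B)\in T^\circ\cap\Z^2$ and that $\cA$ has at least $2b+1$ elements. These have at least $b+1$ distinct $x$-coordinates. We can therefore choose $P_1,\dots,P_k\in\cA$ so that $R$ specialises to a non-zero polynomial in $w$. Write $z_i=z(P_i)$ and $H=\max_ih(P_i)$. Let $q$ be the least positive integer with $q^\ell x_i\in\Z$ for all $i$. For each prime $p\mid z_1\cdots z_k$,
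\[ \ord_pq=\Big\lceil\frac2\ell\max_i\ord_pz_i\Big\rceil\le1+\frac2\ell\sum_i\ord_pz_i, \]
and no other prime divides $q$. Since $2\log z_i\le H$, we get
\[ \log q\le\log\rad(z_1\cdots z_k)+\tfrac\e2H. \]

Choose $w\in\{q,2q,\dots,(b+1)q\}$ at which the specialised polynomial does not vanish. The resulting point $\xi$ lies outside $Z$. The only entries of $f(\xi)$ which need not be integers are $1/\Phi$ and $1/w$. As $|A|\le e^{4h(E)}$, $|B|\le e^{6h(E)}$ and $|\Delta|\ll e^{12h(E)}$, we have
\[ \log\den f(\xi)\le\log|\Phi|+\log w\le22\,h(E)+\log q+O(1). \]
Also $\log q\le kH$, so that $h(\xi)\ll_kh(E)+H+\log(b+1)+1$. If $\e_1$ was chosen small enough, then $\e_1h(\xi)\le h(E)+\frac\e2H+O(1)$. Substituting these bounds into \eqref{eq:generic} completes the proof.
\end{proof}

\section{Small points and close points}

We now turn Proposition~\ref{th:key} into two counting statements. The first concerns points whose height is comparable with that of the curve.

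\begin{lem}\label{th:small}
Let $K\ge1$. If $E$ is reduced, then $O_K(1)$ points $P\in E(\Q)$ satisfy $h(P)\le K(h(E)+1)$.
\end{lem}

\begin{proof}
Let $\cA$ be the set of non-zero points $12P$, where $P$ runs over the points in question. Multiplication by $12$ is at most $144$-to-one, so it is enough to bound $\#\cA$. By \eqref{eq:add}, every $Q\in\cA$ has $h(Q)\le K'(h(E)+1)$, where $K'$ depends only on $K$.

We claim that $G(Q)\le6^{12}$ for $Q\in\cA$. Suppose that a prime $p\ge5$ divides $G(Q)$. The equation is minimal at $p$, and it has additive reduction there because $p$ divides $A$ and $B$. The points of $E(\Q_p)$ with non-singular reduction then form a subgroup of index at most $4$ \cite[Theorem~VII.6.1]{AEC}, and this subgroup contains $Q$. But $p$ divides the numerator of $x(Q)$, so $Q$ reduces to the singular point $(0,0)$, a contradiction. Thus only $2$ and $3$ can divide $G(Q)$. Their exponents are less than $12$ because $E$ is reduced, and the claim follows.

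By \eqref{eq:hstar} we now have $h^*(Q)\ge\log z(Q)+h(E)-\log6$ on $\cA$. Apply Proposition~\ref{th:key} with $k=25$ and $\e=1/K'$. Either $\#\cA\ll_K1$, or
\[ 25\,h(E)\le23\,h(E)+h(E)+O_K(1). \]
In the second case $h(E)\ll_K1$. The $x$-coordinates of the points of $\cA$ then have bounded height, so again $\#\cA\ll_K1$.
\end{proof}

The second statement concerns points which are close to $O$ at the same places. It is a uniform relative of Silverman's bounds for greatest common divisors under Vojta's conjecture \cite{Si05}.

\begin{lem}\label{th:close}
Let $K\ge1$ and let $E$ be in short form. Let $q$ be a positive integer, let $\alpha\ge0$, and put $\Lambda=\alpha+\log q$. Suppose that $h(E)\le K\Lambda$. Then $O_K(1)$ points $P\in E(\Q)\setminus\{O\}$ satisfy
\[ h(P)\le K\Lambda,\qquad q\mid z(P),\qquad\text{and, if $\alpha>0$,}\quad|x(P)|\ge e^{2\alpha+2h(E)}. \]
\end{lem}

\begin{proof}
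By \eqref{eq:hstar} and \eqref{eq:lower}, these points satisfy $h^*(P)\ge\log z(P)+\alpha$. For any $k$ of them we have
\[ \rad\big(z(P_1)\cdots z(P_k)\big)\le q\prod_{i=1}^k\frac{z(P_i)}q. \]
Apply Proposition~\ref{th:key} with $k=\lceil24K\rceil+2$ and $\e=1$. Either there are $O_K(1)$ points, or
\[ (k-1)\Lambda\le k\alpha+(k-1)\log q\le24K\Lambda+O_K(1). \]
In the second case $\Lambda\ll_K1$, and the points have bounded height.
\end{proof}

\section{Proof of Main Theorem}

We treat reduced curves first.

\begin{Prop}\label{th:sint}
If $E$ is reduced and $S$ is a set of $s$ primes, then $\#E(\Z_S)\ll_\e e^{\e s}$.
\end{Prop}

\begin{proof}
Apply Proposition~\ref{th:key} with $k=1$ and with $1/4$ in place of $\e$, taking for $\cA$ the set of points at which its inequality fails. Together with \eqref{eq:lower}, this shows that all but $O(1)$ points $P\in E(\Q)$ satisfy
\[ \tfrac14h(P)\le\log\rad z(P)+24\,h(E)+c, \]
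where $c\ge0$ is absolute. Put $K=\max(192,8c)$. By Lemma~\ref{th:small}, we may discard the $O(1)$ points with $h(P)\le K(h(E)+1)$. The remaining points satisfy
\begin{equation}\label{eq:rad} h(E)\le h(P)\le8\log\rad z(P). \end{equation}

Fix $\eta\in(0,1)$. To each remaining $P\in E(\Z_S)$ attach the product $q$ of the $\lceil\eta s\rceil$ largest distinct prime factors of $z(P)$, or of all of them if there are fewer. Since $z(P)$ has at most $s$ distinct prime factors, $\log q\ge\eta\log\rad z(P)$. By \eqref{eq:rad},
\[ q\mid z(P),\qquad h(E)\le h(P)\le\frac8\eta\log q. \]
Lemma~\ref{th:close}, with $\alpha=0$, shows that each $q$ is attached to $O_\eta(1)$ points. The number of possible $q$ is at most
\[ \sum_{j\le\lceil\eta s\rceil}\binom sj\le\eta^{-\eta s-1}(1+\eta)^s. \]
This is $O_\e(e^{\e s})$ once $\eta$ is small enough in terms of $\e$.
\end{proof}

To pass to boxes we use an observation of Heath-Brown \cite[Theorem~4]{HB}.

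\begin{lem}\label{th:coeff}
Let $C$ be defined by an absolutely irreducible polynomial $F\in\Z[x,y]$ of degree $d$ with coprime coefficients, and let $N\ge2$. If $C(\Q,N)>d^2$, then the coefficients of $F$ have absolute value at most $N^{O_d(1)}$.
\end{lem}

\begin{proof}
By B\'ezout's theorem, the scalar multiples of $F$ are the only polynomials of degree at most $d$ which vanish at $d^2+1$ given points of $C$. Vanishing at these points is a linear system with integer coefficients of size at most $N^d$, and Cramer's rule gives the bound.
\end{proof}

\begin{proof}[Proof of Main Theorem]
With the usual notation \cite[\S III.1]{AEC}, the substitution
\[ (x,y)\mapsto\big(36x+3b_2,\ 108(2y+a_1x+a_3)\big) \]
embeds $E(\Z_S)$ in the set of $\Z_S$-points of $y^2=x^3-27c_4x-54c_6$. Let $u$ be the largest integer with $u^4\mid27c_4$ and $u^6\mid54c_6$. Dividing $x$ by $u^2$ and $y$ by $u^3$ gives a reduced curve. If a prime $p\ge5$ divides $u$, then the original equation is not minimal at $p$, so $p\in S$. Part (a) thus follows from Proposition~\ref{th:sint} applied to $S\cup\{2,3\}$.

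For (b), we may assume that the box contains at least ten points of $E(\Z)$. Translate one of them to the origin. The new equation is again an integral Weierstrass equation, and it has at least ten integer points in $[-N,N]^2$. By Lemma~\ref{th:coeff} its discriminant has absolute value at most $N^{O(1)}$. It therefore has $O(\log N/\log\log N)$ prime factors, and (b) follows from (a).
\end{proof}

\section{Extending the result}

In this section we prove Theorem~\ref{th:general}. Curves of genus one will be reduced to Weierstrass form, so we begin with two more bounds for elliptic curves. The first uses the partition into residue classes from \cite{HV}.

\begin{Prop}\label{th:rat}
If $E$ is in short form and $H\ge\max(1,h(E))$, then $O_\e(e^{\e H})$ points $P\in E(\Q)$ have $h(P)\le H$.
\end{Prop}

\begin{proof}
We may assume that $H$ is large in terms of $\e$. Since $\log|\Delta|\ll H$, the prime number theorem provides a prime $p\nmid\Delta$ with $e^{\e H}\le p\le2e^{\e H}$. Our points fall into at most $2p+1$ classes modulo $p$. Fix a point $P_0$ in one class. Any other point $P$ in that class satisfies $p\mid z(P-P_0)$, and $h(P-P_0)\ll H\le\e^{-1}\log p$ by \eqref{eq:add}. By Lemma~\ref{th:close}, each class contains $O_\e(1)$ points.
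\end{proof}

The points at infinity on a plane curve need not be rational. We therefore need a version of Proposition~\ref{th:sint} for integrality with respect to an algebraic point. Its proof sorts points by the distribution of their local heights, as in the work of Mahler and of Evertse \cite{Ev}.

\begin{Prop}\label{th:alg}
Let $E$ be reduced, and let $Q\in E(\overline\Q)$ have degree at most $n$. Let $S$ be a set of $s$ primes, and let $H_0\ge2$. The number of $P\in E(\Q)\setminus\{Q\}$ such that $x(P-Q)$ is integral over $\Z_S$ and $h(P-Q)\le H_0$ is $O_{n,\e}(e^{\e s}\log H_0)$.
\end{Prop}

\begin{proof}
We use two local facts. First, let $v$ be a finite place of a number field $L$ and let $\Theta>1$. The points $R\in E(L_v)$ with $|x(R)|_v\ge\Theta$, together with $O$, form a group. This follows from the formal group law \cite[\S IV.1, \S VII.2]{AEC}.

Second, there is an absolute $c_0\ge1$ such that distinct $R,R'\in E(\mathbb C)$ satisfy
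\begin{equation}\label{eq:arch}
|x(R)|,|x(R')|\ge\Theta\ge c_0e^{2h(E)}\quad\Longrightarrow\quad|x(R-R')|\ge\Theta/c_0.
\end{equation}
To see this, rescale $x$ by $e^{-2h(E)}$, so that $|A|,|B|\le1$. The series $\wp(u)=u^{-2}+\cdots$ then converges uniformly on a punctured disc independent of $A$ and $B$. Points with large $|x|$ correspond to small $u$, with $|x|\asymp|u|^{-2}$, and the group law is addition of the parameters $u$.

Fix $\eta\in(0,1)$, small in terms of $n$ and $\e$, and let $K$ be large in terms of $n$ and $\eta$. Consider first the points with $h(P-Q)\le K(h(E)+1)$. Their differences are rational and, by \eqref{eq:add}, have height $O(K(h(E)+1))$. By Lemma~\ref{th:small} there are $O_K(1)$ such points. The other points lie in $O(\log H_0)$ ranges
\[ H<h(P-Q)\le2H,\qquad H\ge K(h(E)+1). \]
We fix one of these ranges.

Put $L=\Q(Q)$. Let $v$ run over the $t\le n(s+1)$ places of $L$ above $S\cup\{\infty\}$, with $|\cdot|_v$ extending the standard absolute value on $\Q$. The numbers $\lambda_v=\log^+|x(P-Q)|_v$ have sum at least $h(P-Q)$, and so $\sum_v\lfloor2t\lambda_v/H\rfloor\ge t$. We can therefore attach to $P$ a vector of non-negative integers $(m_v)$ with
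\[ m_v\le2t\lambda_v/H,\qquad\sum_vm_v=\lceil\eta t\rceil. \]
The number of such vectors is at most the coefficient of $X^{\lceil\eta t\rceil}$ in $(1-X)^{-t}$. This is at most $\eta^{-\eta t-1}(1-\eta)^{-t}$, which is $O_{n,\e}(e^{\e s})$. It remains to show that each vector is attached to $O_{n,\eta}(1)$ points.

Fix a vector. For $p\in S\cup\{\infty\}$ put $\mu_p=\max_{v\mid p}m_vH/(2t)$, so that $\sum_p\mu_p\ge\eta H/(2n)$. Define
\[ q=\prod_{p\in S}p^{\lceil\mu_p/(2\log p)\rceil},\qquad\alpha=\max\big(0,\tfrac12\mu_\infty-h(E)-\tfrac12\log c_0\big). \]
For $K$ large enough,
\[ \alpha+\log q\ge\frac{\eta H}{4n}-h(E)-\tfrac12\log c_0\ge\frac{\eta H}{8n}. \]
Let $P_0$ be a fixed point with this vector, and let $P\ne P_0$ be another. Apply the two local facts to $P-Q$ and $P_0-Q$. They show that $q\mid z(P-P_0)$, and that $|x(P-P_0)|\ge e^{2\alpha+2h(E)}$ if $\alpha>0$. Moreover $h(E)\le H$, and $h(P-P_0)\ll H$ by \eqref{eq:add}. By Lemma~\ref{th:close} there are $O_{n,\eta}(1)$ possibilities for $P-P_0$.
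\end{proof}

\begin{lem}\label{th:model}
Let $N\ge3$, and let $C$ be a plane curve of degree $d$ and geometric genus one with $C(\Q,N)>d^2$. There are a reduced curve $E$, a birational map $\phi:C\dashrightarrow E$ over $\Q$, a point $Q\in E(\overline\Q)$ of degree at most $d$, and a positive integer $m$, such that $h(E),\log m\ll_d\log N$ and the following hold. After $O_d(1)$ of the points counted by $C(\Q,N)$ are discarded, $\phi$ is defined and injective on the rest. Each remaining point $P$ satisfies $\phi(P)\ne Q$ and
\[ h(\phi(P)),\ h(\phi(P)-Q)\ll_d\log N. \]
If also $P\in\Z^2$, then $m\,x(\phi(P)-Q)$ is an algebraic integer.
\end{lem}

\begin{proof}
The curve has fewer than $d^2$ singular points, so some point $P_0$ counted by $C(\Q,N)$ is smooth. Let $t$ be the tuple formed by the coefficients of a primitive integral equation for $C$ and the coordinates of $P_0$. By Lemma~\ref{th:coeff}, $h(t)\ll_d\log N$.

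Let $\mathcal T$ be the set of all rational tuples which describe an absolutely irreducible curve of degree $d$ and geometric genus one together with a smooth point. By Noetherian induction, it is enough to treat the $t\in\mathcal T$ lying in some non-empty open subset of $T$, where $T$ is an integral subvariety in which $\mathcal T\cap T$ is dense. Only finitely many $T$ occur, and they depend only on $d$.

Absolute irreducibility, the degree, the geometric genus and smoothness at the marked point are the same for the generic member of the family over $T$ as for the members over a dense open subset. So the generic member $C_T$ is a curve of genus one with a smooth $\Q(T)$-point. By Riemann--Roch there is a birational map $\phi$ over $\Q(T)$ from $C_T$ to a curve $y^2=x^3+Ax+B$ with $A,B\in\Q(T)$.

Let $Q$ be the point of this curve corresponding to one of the places of $C_T$ at infinity. It is defined over an extension of $\Q(T)$ of degree at most $d$. The function $\psi=x(\phi(\cdot)-Q)$ has no pole at any other place, so it is integral over the affine coordinate ring of $C_T$. It therefore satisfies an equation
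\begin{equation}\label{eq:monic} \psi^l+b_1\psi^{l-1}+\dots+b_l=0, \end{equation}
where the $b_i$ are polynomials over $\Q(T)$ in the two coordinates of the plane.

After shrinking $T$, the Weierstrass equation, the map $\phi$ and its inverse, the point $Q$ and the identity \eqref{eq:monic} all specialise at each $t\in T(\Q)$. The specialised coefficients of the equation, of $\phi$ and of the $b_i$ are rational numbers of height $O_d(\log N)$. The degrees involved are bounded, so B\'ezout's theorem bounds the number of points to be discarded. The height bounds follow from the formulae for $\phi$ and from \eqref{eq:monic}. If $m$ is the least common denominator of the coefficients of the $b_i$, then \eqref{eq:monic} shows that $m\psi(P)$ is an algebraic integer for $P\in\Z^2$.

Finally, we make the equation reduced by a substitution $(x,y)\mapsto(\lambda^2x,\lambda^3y)$, where $\lambda\in\Q^\times$ and $h(\lambda)\ll_d\log N$. Multiplying $m$ by the denominator of $\lambda^2$ preserves all the assertions.
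\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Theorem~\ref{th:vojta} with $D=0$ implies the weak Lang conjecture, that rational points on a variety of general type over a number field are not Zariski dense. By \cite[Theorem~1.1]{CHM}, this implies that the number of rational points on a smooth projective curve over $\Q$ of genus $g\ge2$ is bounded in terms of $g$. So $\#C(\Q)\ll_d1$ if $C$ has genus at least two.

Suppose that $C$ has genus one. In (a) we may translate by an integer vector, so that the integer points of the box lie in $[-N,N]^2$. In both parts we may assume that $C(\Q,N)>d^2$ and apply Lemma~\ref{th:model}. Part (b) then follows from Proposition~\ref{th:rat} with $H\ll_d\log N$. For (a), apply Proposition~\ref{th:alg} with $H_0\ll_d\log N$ and with $S$ the set of primes dividing $m$. Here $|S|\ll_d\log N/\log\log N$, and the factor $\log H_0$ is absorbed by adjusting $\e$.
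\end{proof}

\section{An application to degree 1 del Pezzo surfaces}

A del Pezzo surface of degree 1 over $\Q$ can be written as a smooth sextic
\[ X: y^2=x^3+F_4(u,v)x+F_6(u,v) \]
in the weighted projective space $\mathbb P(3,2,1,1)$, where $F_i$ is an integral binary form of degree $i$. Let $X(\Q,N)$ be the number of rational points which have an integral representative with $|y|\le N^3$, $|x|\le N^2$ and $|u|,|v|\le N$. The bound $X(\Q,N)\ll N^{3-\delta}$ was proved in \cite{MdC}, and the exponent was reduced to $2.87$ in \cite{B6}; see also \cite{BB}.

\begin{Prop}
We have $X(\Q,N)\ll_\e N^{2+\e}$, uniformly in $X$. The exponent $2$ cannot be lowered.
\end{Prop}

\begin{proof}
Since $X$ is smooth, the binary form $4F_4^3+27F_6^2$ of degree $12$ is not identically zero. Each of the $O(N^2)$ pairs $(u,v)$ at which it does not vanish contributes $O_\e(N^\e)$ points, by part (b) of the Main Theorem. There are $O(N)$ other pairs. Each of these gives an absolutely irreducible cubic, which has $O_\e(N^{1+\e})$ integer points in $[-N^3,N^3]^2$ by \cite{BP}. This proves the upper bound.

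The smooth surface $y^2=x^3+u^5v+v^6$ contains the points $(y,x,u,v)=(t^3,t^2,u,0)$. Coprime pairs with $1\le t,u\le N$ give $\gg N^2$ distinct such points.
\end{proof}

\section{Concluding Remarks}\label{s:end}

The dependence on $S$ in the Main Theorem cannot be removed, and neither can the dependence on $N$. This is shown by a classical scaling argument (compare \cite{Si83}). Fix a curve $y^2=x^3+Ax+B$ of rank $r\ge1$. It has $\asymp H^{r/2}$ rational points with $h(P)\le H$. If $u$ is the product of the corresponding $z(P)$, these become integer points on $y^2=x^3+u^4Ax+u^6B$, and they lie in a box with $\log N\ll H^{1+r/2}$. A box of side $N$ can therefore contain $\gg(\log N)^{r/(r+2)}$ integer points of an elliptic curve.

It is natural to expect that the true bound in part (b) of the Main Theorem is a fixed power of $\log N$. We have not proved this. Our argument uses Proposition~\ref{th:key} only for bounded $k$ and fixed $\e$. A better rate would seem to require control of how the constants in Theorem~\ref{th:vojta} vary with the variety. For rational points the corresponding problem is at least as hard as bounding ranks, since a uniform estimate $C(\Q,N)\ll(\log N)^c$ for cubics would force every elliptic curve over $\Q$ to have rank at most $2c$.

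\end{document}
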